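\documentclass[12pt, reqno]{amsart}
\usepackage[body={6.3in,9.3in]}{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\on{\mathrm{on}}
\def\off{\mathrm{off}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\title[Random-Edge on cyclic orientations]{Random-Edge on cyclic unique sink orientations,\\ linear complementarity and renewal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random-Edge searches for the sink of a directed graph by following a uniformly chosen outgoing edge at each step. On a simple polytope with $n$ facets and dimension $n-2$, it takes $O(\log^2 n)$ expected steps under every unique sink orientation. Milatz asked what happens in dimension $n-r$ for fixed $r\geq 3$. We show that for general unique sink orientations the answer changes from polylogarithmic to polynomial: on products of $r$ simplices, the worst case lies between $n^{r-1-o(1)}$ and $O(n^r)$. A lower bound of $n^{r-2-o(1)}$ holds even for $P$-matrix generalized linear complementarity problems in $r$ variables. We also show that the worst case over unique sink orientations of the $d$-cube is $d^{(1-o(1))d}$. This doubles the exponent in the lower bound of Morris, and the new exponent is optimal.
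\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a set $H$ of $n$ elements, split into classes $H_1,\ldots,H_r$. The \emph{grid} of dimension $r$ and size $n$ is the graph on $H_1\times\cdots\times H_r$ in which two vertices are adjacent if they differ in exactly one coordinate. An orientation of this graph is a \emph{unique sink orientation} (USO) if every subgrid $H_1'\times\cdots\times H_r'$, with $\emptyset\neq H_j'\subseteq H_j$, has exactly one sink \cite{SW,GMR}. \emph{Random-Edge} is the walk that follows a uniformly chosen outgoing edge until it reaches the sink of the whole grid.

Let $T(r,n)$ be the largest expected number of steps of Random-Edge, over all starting vertices and all USOs of grids of dimension $r$ and size $n$ with at least two elements in each class. It is known that $T(2,n)=\Theta(\log^2 n)$ \cite{GSTVW,M17}. In this paper we show that from dimension three on, the walk can be almost as slow as visiting every vertex.

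\begin{thm}\label{thm:grid}
Fix $r\geq3$ and $\epsilon>0$. For all sufficiently large $n$,
$$ n^{r-1-\epsilon}\leq T(r,n)\leq rn^r. $$
\end{thm}

At the other end of the range, the grid of dimension $d$ with classes of size two is the $d$-cube. Here we find the exact exponent.

\begin{thm}\label{thm:cube}
For all sufficiently large $d$,
$$ \left(\frac{d}{\log^6 d}\right)^d\leq T(d,2d)\leq d^{d+1}. $$
In particular, $\log T(d,2d)\sim d\log d$.
\end{thm}

The upper bounds are standard (see Lemma \ref{lem:upper}, and \cite{GT} for cubes). The lower bounds are new. To our knowledge, the best previous ones were $\Omega(\log^r n)$ for grids \cite{M18} and $((d-1)/2)!=d^{(1/2-o(1))d}$ for cubes of odd dimension \cite{Morris}.

\subsection{Connections to the simplex method}
A grid with classes of size at least two is the graph of a product of $r$ simplices. This is a simple polytope with $n$ facets and dimension $n-r$, and $r$ is called its \emph{corank}. A generic linear function induces an acyclic USO, and Random-Edge is then a pivot rule for the simplex method. For unbounded corank it can be superpolynomial, both on acyclic USOs \cite{MS} and on linear programs \cite{FHZ}.

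For corank two, G\"artner, Solymosi, Tschirschnitz, Valtr and Welzl \cite{GSTVW} proved the tight bound $\Theta(\log^2 n)$ for linear programs. Milatz \cite{M17} extended the upper bound to all USOs. He left open the behavior of the walk for fixed corank $r\geq3$, noting that it was unknown even for $r=3$ and linear objectives. He later constructed linear programs that need $\Omega(\log^r n)$ steps, and remarked that a matching upper bound is conceivable \cite{M18}. Theorem \ref{thm:grid} shows that his result on USOs has no polylogarithmic analogue for any $r\geq 3$.

\subsection{Connections to linear complementarity}
Attach an affine function $f_h:\R^r\to\R$ to each $h\in H$, and look for $X\in\R^r$ with
\begin{equation}\label{eqn:lcp}
\min_{h\in H_j}f_h(X)=0,\qquad j=1,\ldots,r.
\end{equation}
For a vertex $v$, let $A_v$ be the matrix whose $j$-th row is the linear part of $f_{v_j}$. We call (\ref{eqn:lcp}) a \emph{$P$-system} if all the determinants $\det A_v$ have the same nonzero sign. Taking the $r$ functions at one vertex as variables turns a $P$-system into a generalized linear complementarity problem with a block $P$-matrix, in the sense of Cottle and Dantzig \cite{CD}.

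Let $X(v)$ be the common zero of $f_{v_1},\ldots,f_{v_r}$. The system is \emph{nondegenerate} if no other $f_h$ vanishes at $X(v)$, for any $v$. Randomized principal pivoting picks $h$ uniformly among the elements with $f_h(X(v))<0$, and exchanges it for the element of $v$ in the same class. This is Random-Edge on an orientation of the grid.

Stickney and Watson \cite{StW} observed that such orientations can have directed cycles, and the bound of Morris \cite{Morris} comes from a $P$-system with classes of size two. For fixed $r$, G\"artner, Morris and R\"ust \cite{GMR} gave algorithms with linear expected running time. Randomized principal pivoting can be much slower.

\begin{thm}\label{thm:lcp}
Fix $r\geq3$ and $\epsilon>0$. For all sufficiently large $n$, there is a nondegenerate $P$-system of $n$ affine functions in $r$ variables on which randomized principal pivoting, from a suitable vertex, takes at least $n^{r-2-\epsilon}$ steps in expectation.
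\end{thm}

\subsection{Proof overview}
In each construction the walk makes repeated attempts to reach the sink, and a failed attempt destroys its progress. The expected time is then at least the reciprocal of the probability that an attempt succeeds.

For Theorem \ref{thm:lcp}, each of $r-2$ coordinates has to climb to an element that is rarely chosen. Left alone, it would get there cheaply by many small steps. The other two coordinates respond to each step by starting a reset, so small steps become no cheaper than one long jump. This costs a factor of nearly $n$ per climbing coordinate. Theorem \ref{thm:grid} gains another such factor by placing a second copy of the construction at the vertex where attempts begin. For Theorem \ref{thm:cube}, we use $o(d)$ coordinates to detect slow progress of a counter stored in the others. The counter then has to advance very fast, which is very unlikely.

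Several tools are borrowed. The bookkeeping of transition costs is that of Freidlin and Wentzell \cite{FW}. Lemma \ref{lem:subst} is a grid version of the product and hypervertex constructions of Schurr and Szab\'o \cite{SS}. Resets are also central to the lower bounds in \cite{MS,FHZ}. Our detectors are built from two facets of the Stickney--Watson cube, and are attached to the counter in the manner of the block substitutions of Lagarias and Shor \cite{LS} and the rewriting rules of Borzechowski, Doolittle and Weber \cite{BDW}.

\subsection{Scope and organization}
All our orientations have directed cycles, and we make no claim about linear programs or acyclic USOs. Theorem \ref{thm:grid} determines the exponent only to within one. We do not claim that the orientations in Theorems \ref{thm:grid} and \ref{thm:cube} come from $P$-systems.

Section \ref{sec:background} proves the upper bounds and treats a three-dimensional example. Section \ref{sec:renewal} reduces lower bounds in fixed dimension to two finite conditions. Sections \ref{sec:lcp}, \ref{sec:grid} and \ref{sec:cube} prove Theorems \ref{thm:lcp}, \ref{thm:grid} and \ref{thm:cube}, respectively. Section \ref{sec:discuss} lists open problems.

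\subsection*{Notation}
For a vertex $v$ and $h\in H_j\setminus\{v_j\}$, let $v[h]$ be the vertex obtained by replacing $v_j$ with $h$. We say that $h$ \emph{violates} $v$ if the edge is directed from $v$ to $v[h]$. Paths are directed. We write $|x|$ for the sum of the entries of a nonnegative vector $x$. Logarithms are natural.

\section{Background}\label{sec:background}

\begin{lem}\label{lem:upper}
We have $T(r,n)\leq r(n-r)^r$.
\end{lem}
\begin{proof}
Let $s$ be the sink and $v\neq s$. The subgrid $\prod_j\{v_j,s_j\}$ has sink $s$, so some $s_j$ violates $v$. Thus every vertex has a path of length at most $r$ to $s$. Degrees equal $n-r$, so from any vertex the walk ends within $r$ steps with probability at least $(n-r)^{-r}$.
\end{proof}

Let $O$ be a USO. Replace each element $h$ by a nonempty set $P_h$, these sets being disjoint. Each vertex $v$ becomes a \emph{block} $P_{v_1}\times\cdots\times P_{v_r}$ of a larger grid. Orient each block by an arbitrary USO, and orient the edges between blocks as in $O$. We call the result a \emph{substitution} of $O$.

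\begin{lem}\label{lem:subst}
A substitution of a USO is a USO.
\end{lem}
\begin{proof}
A subgrid $G$ of the new grid projects to a subgrid of the old one, with a unique sink $v$. A vertex is a sink of $G$ if and only if it lies in the block of $v$ and is a sink of the intersection of $G$ with this block. There is exactly one such vertex.
\end{proof}

Given positive integer weights $w(h)$, the \emph{blow-up} of $O$ is the substitution with $P_h=\{h\}\times\{1,\ldots,w(h)\}$ in which edges inside blocks point to the smaller index. Run Random-Edge on the blow-up and record only the changes of block. The result is the \emph{weighted walk} on $O$, which chooses a violator with probability proportional to its weight. Hence a lower bound for the weighted walk is a lower bound for Random-Edge on the blow-up.

A nondegenerate $P$-system orients its grid by the rule that $h$ violates $v$ if $f_h(X(v))<0$. This rule is consistent. Indeed, for $h\in H_j$ the points $X(v)$ and $X(v[h])$ lie on the line cut out by the other $r-1$ equations. By the determinant condition, $f_h$ and $f_{v_j}$ are strictly monotone in the same direction along this line. So exactly one of $f_h(X(v))$ and $f_{v_j}(X(v[h]))$ is negative.

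\begin{lem}\label{lem:realize}
If a USO comes from a nondegenerate $P$-system, then so do its blow-ups.
\end{lem}
\begin{proof}
Give $(h,i)$ the function $f_h+i\eta$, with $\eta>0$. The determinants do not change. By nondegeneracy, for small $\eta$ the edges between blocks keep their directions. At a vertex containing $(h,i)$, the function of $(h,i')$ takes the value $(i'-i)\eta$, which is negative exactly when $i'<i$.
\end{proof}

\begin{ex}\label{ex:three}
Let $r=3$. Give class $j$ two elements $0$ and $1$, with functions $X_j$ and $X_j+2X_{j+1}-1$, indices taken modulo $3$. All determinants are $1$ or $9$. The orientation is the cyclic USO of Stickney and Watson \cite{StW}. It contains the cycle
$$ 100\to110\to010\to011\to001\to101\to100. $$
The only edges leaving the cycle go from $110$, $011$ and $101$ to the sink $111$. Give weight $t$ to each $0$ and weight $1$ to each $1$, so that $n=3t+3$. On every second step, the weighted walk from $100$ leaves the cycle with probability $1/(t+1)$. Its expected length is $2(t+1)=2n/3$. This already rules out a polylogarithmic bound.
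\end{ex}

\section{A renewal bound for weighted walks}\label{sec:renewal}

To go beyond Example \ref{ex:three} we need weights of many different orders. Fix a USO $O$ with sink $s$. Assign to each element a \emph{depth} $\delta(h)\in\{0,\ldots,D\}$, where $D\geq1$ and at least one element has depth $0$. Deep elements will receive small weights. For $v\neq s$, let $\sigma(v)$ be the least depth of a violator of $v$. The \emph{cost} of an edge $v\to v[h]$ is
$$ \delta(h)-\sigma(v)\geq 0. $$
The cost of a path is the sum of the costs of its edges. Edges and paths of cost zero are \emph{free}.

\begin{prop}\label{prop:renewal}
Let $b\neq s$ be a vertex. Suppose that
\begin{enumerate}
\item[(i)] every vertex has a free path to $b$ or to $s$, and
\item[(ii)] every self-avoiding path from $b$ to $s$ costs at least $\gamma$.
\end{enumerate}
Then for all large $n$ there is a blow-up of $O$ of size $n$ on which Random-Edge, started in the block of $b$, takes $\Omega(n^{\gamma/D})$ steps in expectation.
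\end{prop}
\begin{proof}
Constants in this proof depend on $O$ and $\delta$, but not on $n$. Put $t=n^{1/D}$. Set aside one element of depth $0$, give every other element the weight $\lceil nt^{-\delta(h)}/(2|H|)\rceil$, and choose the last weight so that the total is $n$. Since $nt^{-\delta(h)}\geq1$, all weights satisfy $w(h)=\Theta(nt^{-\delta(h)})$. An edge of cost $g$ therefore has transition probability $\Theta(t^{-g})$ in the weighted walk.

By (i), there is a constant $c>0$ such that the walk from any $v\notin\{b,s\}$ hits $\{b,s\}$ before returning to $v$ with probability at least $c$. So the probabilities of all closed walks at $v$ that avoid $\{b,s\}$, including the empty walk, sum to at most $1/c$.

Let $p$ be the probability that the walk from $b$ reaches $s$ before returning to $b$. By erasing loops, every such trajectory decomposes into a self-avoiding path from $b$ to $s$ and, at each interior vertex of this path, a closed walk avoiding $\{b,s\}$. There are boundedly many self-avoiding paths, each of bounded length. Hence (ii) gives $p=O(t^{-\gamma})$. Returns to $b$ are renewals, so the expected number of departures from $b$ is $1/p$.
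\end{proof}

\section{A complementarity problem with resets}\label{sec:lcp}

Put $m=r-2\geq1$. Fix an integer $L\geq2$, and set $K=(2m+1)L$ and $C=2K+2$. The variables are $X_1,\ldots,X_m,Z,W$. There are $m$ \emph{climber} classes, one \emph{guard} class and one \emph{switch} class, with the following functions:
\begin{align*}
\text{climber } j:\quad & f_{j,0}=X_j+Z,\qquad f_{j,i}=X_j-i && (1\leq i\leq L),\\
\text{guard}:\quad & f_\kappa=W+C^{-\kappa}\bigl(X_1+\cdots+X_m-Z-\kappa-\tfrac12\bigr) && (0\leq\kappa\leq K),\\
\text{switch}:\quad & f_{\on}=Z,\qquad f_{\off}=W.
\end{align*}
A vertex is a triple $v=(x,\kappa,z)$, with $x\in\{0,\ldots,L\}^m$ and $z\in\{\on,\off\}$. We call $x_j$ the \emph{level} of climber $j$, and a move of a climber to level $0$ a \emph{reset}. Write
$$ a=|x|-\kappa-\tfrac12,\qquad \nu=\#\{j:x_j=0\}. $$
Thus $a>0$ means that the climbers have overtaken the guard.

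\begin{lem}\label{lem:rules}
These functions form a nondegenerate $P$-system, and its orientation $O$ is a USO. If $z=\on$, then
\begin{itemize}
\item the violators in climber class $j$ are the levels above $x_j$;
\item the guard violators are the $\kappa'$ with $|x|\leq\kappa'<\kappa$ if $a<0$, and all $\kappa'>\kappa$ if $a>0$;
\item $\off$ is a violator if and only if $a>0$.
\end{itemize}
If $z=\off$, then
\begin{itemize}
\item the guard violators are all $\kappa'>\kappa$;
\item $\on$ is a violator if and only if $a<0$;
\item if $a>0$, no climber can be reset;
\item if $\kappa=K$, every climber at a positive level can be reset, and no climber at level $0$ can move.
\end{itemize}
\end{lem}
\begin{proof}
The climber equations at $v$ give $X_1+\cdots+X_m=|x|-\nu Z$. After this elimination, the guard equation reads
\begin{equation}\label{eqn:guard}
W+C^{-\kappa}\bigl(a-(1+\nu)Z\bigr)=0.
\end{equation}
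So $\det A_v=-1$ if $z=\on$, and $\det A_v=-C^{-\kappa}(1+\nu)$ if $z=\off$. Both are negative.

Let $z=\on$. Then $Z=0$, $X_j=x_j$ and $W=-C^{-\kappa}a$. This gives the first and third rules. With $a_i=|x|-i-\frac12$, we have $f_{\kappa'}=C^{-\kappa'}a_{\kappa'}-C^{-\kappa}a_\kappa$. Since $\frac12\leq|a_i|\leq K+\frac12$, the numbers $C^{-i}|a_i|$ decrease strictly in $i$. This gives the second rule.

Let $z=\off$. Then $W=0$ and $Z=a/(1+\nu)$, which is not an integer. Also $f_{\kappa'}=C^{-\kappa'}(\kappa-\kappa')$. For $i\geq 1$, a climber with $x_j\geq1$ has $f_{j,0}=x_j+Z$ and $f_{j,i}=x_j-i$, while one with $x_j=0$ has $f_{j,i}=-Z-i$. If $\kappa=K$, then $a<-(m+1)L$, so $Z<-L$. The four remaining rules follow. In both cases, no function outside $v$ vanishes at $X(v)$.

Finally, restrict each class to a nonempty subset and consider (\ref{eqn:lcp}). The climber conditions make each $X_j$ a continuous nonincreasing function of $Z$. The guard condition then says $W=F(Z)$, where $F$ is a continuous, strictly increasing bijection of $\R$. The switch condition asks for a zero of $Z$, of $F(Z)$, or of $\min(Z,F(Z))$. In each case there is exactly one solution. By nondegeneracy, solutions correspond bijectively to sinks of the subgrid.
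\end{proof}

Call $b=(0,K,\off)$ the \emph{base}. Its only violator is $\on$. Call a vertex \emph{settled} if $z=\on$ and $\kappa=|x|$. At a settled vertex only climbers can move. The sink $s$ is the settled vertex with $x=(L,\ldots,L)$.

Set $D=L+1$ and assign the depths
\begin{equation}\label{eqn:depth}
\delta(j,0)=\delta(\off)=0,\qquad \delta(\kappa)=1,\qquad \delta(j,i)=i+1\quad(i\geq1).
\end{equation}
We let $\delta(\on)$ be any integer in $[2,D]$, since Section \ref{sec:grid} uses both extreme values. By Lemma \ref{lem:rules},
\begin{equation}\label{eqn:sigma}
\begin{cases}
\sigma(v)\leq1 & \text{if $v\neq b$ is not settled},\\
\sigma(v)=\min_jx_j+2 & \text{if $v\neq s$ is settled}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:free}
Every vertex has a free path to $b$ or to $s$. Every vertex with $x\neq(L,\ldots,L)$ has a free path to $b$. There is a free cycle through $b$ whose last edge is a reset.
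\end{lem}
\begin{proof}
Suppose $z=\off$. Resets are always free, so perform them while any is available. If then $\kappa<K$, there is no violator of depth $0$, and moving the guard to $K$ is free. Now reset the remaining climbers. This leads to $b$.

If $z=\on$ and $a>0$, switching to $\off$ is free, and we are in the previous case. If $z=\on$ and $a<0$, the vertex is settled or becomes so after the free move of the guard to $|x|$. If $x=(L,\ldots,L)$, we have reached $s$. Otherwise, raising a lowest climber by one level is free and makes $a>0$.

For the cycle, start at $b$. Switch on, move the guard to $0$, raise the first climber to $1$, switch off, move the guard to $K$, and reset the first climber.
\end{proof}

The next lemma says that climbing in small steps saves nothing.

\begin{lem}\label{lem:cost}
A path from $b$ to a settled vertex $(x,|x|,\on)$ that does not return to $b$ costs at least $|x|$.
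\end{lem}
\begin{proof}
Consider an edge that raises a climber from level $i$ to level $i'$. By (\ref{eqn:depth}) and (\ref{eqn:sigma}), it costs at least $i'-i$ if its tail is not settled, and at least $i'-i-1$ if its tail is settled. The rises along the path add up to at least $|x|$. So it suffices to find, between any two consecutive settled vertices of the path, a guard or switch edge of cost at least $1$.

Just after leaving a settled vertex we have $z=\on$ and $a>0$. Climber moves preserve both conditions, so a guard or switch move must precede the next settled vertex. If the first such move is a guard move, it costs $1$, because $\off$ is a violator of depth $0$. Otherwise the switch turns off, and it must turn on again no later than the next settled vertex. It does so from a vertex that is neither $b$ nor settled, at a cost of at least $\delta(\on)-1\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lcp}]
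By Lemmas \ref{lem:free} and \ref{lem:cost}, Proposition \ref{prop:renewal} applies with $\gamma=mL$. It gives blow-ups needing $\Omega(n^{(r-2)L/(L+1)})$ steps. By Lemma \ref{lem:realize}, they come from nondegenerate $P$-systems. Choose $L$ so that the exponent exceeds $r-2-\epsilon$.
\end{proof}

\section{Proof of the main theorem for grids}\label{sec:grid}

So far each attempt leaves the base at once. We now make the walk wait there. We use two copies of the orientation $O$ of Section \ref{sec:lcp}: an \emph{outer} copy with $\delta(\on)=D$, and an \emph{inner} copy with $\delta(\on)=2$.

In the outer copy, replace the $j$-th element $b_j$ of the base by the whole $j$-th class of the inner copy, for $j=1,\ldots,r$. Leave all other elements as singletons. The block of $b$ is now the inner grid. Orient it by the inner copy of $O$, and orient every other block by any acyclic USO. By Lemma \ref{lem:subst}, this defines a USO $\widehat O$. The block of the outer sink is a single vertex $\hat s$, the sink of $\widehat O$. Let $\hat b$ be the inner base, viewed as a vertex of $\widehat O$.

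All elements keep their depths, and we write $\hat\sigma$ for the least depth of a violator in $\widehat O$. By (\ref{eqn:depth}), the least depth in $P_h$ equals the outer depth of $h$, for every outer element $h$. We record three consequences.
\begin{enumerate}
\item[(a)] If $\hat v$ lies in the block of $v\neq s$, then $\hat\sigma(\hat v)\leq\sigma(v)$. So an edge between blocks costs at least as much as its outer projection.
\item[(b)] If $v\neq b$ and $v\to v[h]$ is a free outer edge, then every vertex in the block of $v$ has a free path to the block of $v[h]$. Indeed, follow free edges inside the block for as long as $\hat\sigma<\sigma(v)$. This stops because the block is acyclic. The move to any element of least depth in $P_h$ is then free.
\item[(c)] Edges inside the block of $b$ have their inner costs. Indeed, the only violator leading out of this block is the outer $\on$, which has the largest possible depth $D$.
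\end{enumerate}

\begin{lem}\label{lem:free2}
Every vertex of $\widehat O$ has a free path to $\hat b$ or to $\hat s$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:free} and (b), we can reach $\hat s$ or the block of $b$ for free. In the latter case, by Lemma \ref{lem:free} and (c), we can go on to $\hat b$ or to the inner sink.

At the inner sink the outer $\on$ is the only violator, so choosing it is free. This is the first edge of the outer cycle of Lemma \ref{lem:free}. Follow the rest of that cycle using (b). Its last edge is a reset, and we perform it by choosing the inner element of level $0$. We thus reenter the block of $b$ with an inner climber at level $0$. From there, Lemma \ref{lem:free} and (c) give a free path to $\hat b$.
\end{proof}

\begin{lem}\label{lem:cost2}
Every self-avoiding path from $\hat b$ to $\hat s$ costs at least $(m+1)L-1$.
\end{lem}
\begin{proof}
Let $u=(x,\kappa,z)$ be the inner vertex from which the path first leaves the block of $b$. The leaving edge costs $D-\hat\sigma(u)$. If $u$ is not settled, then $\hat\sigma(u)\leq2$; for $u=\hat b$ this uses that the inner $\on$ has depth $2$. If $u$ is settled, then $\hat\sigma(u)\leq|x|+2$; for the inner sink this holds because $D\leq mL+2$. In the settled case, the path up to $u$ costs at least $|x|$, by Lemma \ref{lem:cost} and (c). In both cases, the path up to and including the leaving edge costs at least $D-2=L-1$.

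Now take the part of the path that starts at its last visit to the block of $b$. It projects to an outer path from $b$ to $s$ that does not return to $b$. The projection costs at least $mL$ by Lemma \ref{lem:cost}, and its first edge is free. By (a), the edges after the last leaving edge therefore cost at least $mL$. None of them was counted in the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
The upper bound is Lemma \ref{lem:upper}. By Lemmas \ref{lem:free2} and \ref{lem:cost2} and Proposition \ref{prop:renewal},
$$ T(r,n)=\Omega\bigl(n^{((r-1)L-1)/(L+1)}\bigr). $$
Choose $L$ so that the exponent exceeds $r-1-\epsilon$.
\end{proof}

\section{Proof of the main theorem for cubes}\label{sec:cube}

On a cube there is no room for weights, and we use a different mechanism. Throughout this section $d$ is sufficiently large, and $c$ denotes positive absolute constants. Put
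$$ \lambda=\lceil\log d\rceil,\quad k=\lfloor d/\lambda^2\rfloor,\quad q=\lfloor d/\lambda^5\rfloor,\quad \Delta=\lambda q,\quad N=d-8\lambda k. $$

\subsection{The orientation}
An orientation of the cube can be described by giving each coordinate a \emph{target} in $\{0,1\}$, which is a function of the other coordinates. An edge is outgoing when its coordinate differs from its target. In these terms, the criterion of Szab\'o and Welzl \cite{SW} says that the orientation is a USO if and only if any two distinct vertices differ in some coordinate that has the same target at both.

The first $N$ coordinates form the \emph{counter} $y\in\{0,1\}^N$. The others form $4\lambda$ groups, each with $k$ two-bit \emph{detectors}. Group $g\in\{0,\ldots,4\lambda-1\}$ is in \emph{mode} $1$ if the residue of $|y|-gq$ modulo $4\Delta$ lies in $[0,2\Delta)$, and in mode $0$ otherwise. A detector in state $p_1p_2$ has targets
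$$ (1-p_2,\ 1)\ \text{ in mode }0,\qquad (1,\ p_1)\ \text{ in mode }1. $$
There is an \emph{alarm} if some detector is in state $10$. The target of $y_i$ is $1$ if there is no alarm and $y_1=\cdots=y_{i-1}=1$. Otherwise it is $0$.

\begin{lem}\label{lem:cubeuso}
This orientation is a USO, and its sink has $|y|=N$.
\end{lem}
\begin{proof}
Take distinct vertices $u$ and $v$. Suppose first that there is an alarm at $u$ but not at $v$. Choose a detector in state $10$ at $u$. Both its targets at $u$ are $1$, in either mode. If its state at $v$ is $00$, its first target at $v$ is $1$. If the state is $11$, its second target is $1$. If the state is $01$, both bits differ from those at $u$, and one of the targets is $1$. Each case gives the required coordinate.

Suppose next that there is an alarm at both vertices or at neither. If the counters differ, take their first differing bit. If the counters agree, so do the modes, and some detector differs. In either mode, one of its bits has a constant target and determines the target of the other bit. Take the former bit if it differs, and the latter otherwise.

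The sink has $y=(1,\ldots,1)$, with the detectors in state $01$ in mode $0$ and in state $11$ in mode $1$.
\end{proof}

\subsection{Crossing one window}
Run the walk in continuous time. Each coordinate has an independent Poisson clock of rate one, and is set to its target when the clock rings. The jump chain of this process is Random-Edge. Let $Y_t$ be the value of $|y|$ at time $t$. It moves by steps of $\pm1$.

\begin{prop}\label{prop:window}
Let $\ell$ be an integer with $d/\lambda\leq\ell-\Delta$ and $\ell+\Delta\leq N$. Start at any vertex with $|y|=\ell$, and let $\tau$ be the first time that $|Y_t-\ell|=\Delta$. Then
$$ \P(Y_\tau=\ell+\Delta)\leq\rho:=(\lambda^5/d)^{\Delta}. $$
\end{prop}

We first note the effect of an alarm that lasts for a unit of time. Let $t$ be a stopping time, and suppose $t<\tau$. At least $d/\lambda$ counter bits equal $1$ at time $t$. Since $\Delta=o(d/\lambda)$, the Chernoff bound gives, conditionally on the past,
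\begin{equation}\label{eqn:crash}
\P(\text{fewer than $2\Delta$ of these bits ring in }[t,t+1])\leq e^{-cd/\lambda}.
\end{equation}
During an alarm, all counter targets are $0$. So if the alarm lasts throughout $[t,t+1]$ and the event in (\ref{eqn:crash}) does not occur, then $Y$ drops by at least $2\Delta$, and $\tau\leq t+1$.

\begin{lem}\label{lem:duration}
We have $\P(\tau>d^3)\leq e^{-cd^2}$.
\end{lem}
\begin{proof}
Start at any vertex with $\ell-\Delta<|y|<\ell+\Delta$. While there is no alarm, the initial run of ones in $y$ never shrinks, and it is extended at rate one until it fills the counter. By Markov's inequality, with probability at least $1/2$, either $\tau$ or an alarm occurs within time $2d$. If an alarm comes first, then with probability $e^{-2}$ a given detector in state $10$ does not ring during the next unit of time. By (\ref{eqn:crash}), we conclude that $\P(\tau\leq2d+1)\geq c$. Now iterate, using the Markov property.
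\end{proof}

Call a multiple of $q$ in $(\ell-\Delta,\ell+\Delta)$ a \emph{threshold}. There are at most $2\lambda$ thresholds. For a threshold $\theta$ and an integer $t\geq0$, let $E(t,\theta)$ be the event that
\begin{itemize}
\item $Y<\theta$ for at least half of the time in $[t,t+1]$,
\item $Y\geq\theta$ for at least half of the time in $[t+1,t+2]$, and
\item $\tau>t+3$.
\end{itemize}
This is the event that the counter crosses $\theta$ slowly and is not thrown back.

\begin{lem}\label{lem:detect}
We have $\P(E(t,\theta))\leq e^{-ck}$.
\end{lem}
\begin{proof}
Let $g$ be the residue of $\theta/q$ modulo $4\lambda$. Before time $\tau$, group $g$ is in mode $1$ exactly when $Y\geq\theta$.

The mode is influenced by the detectors, so we choose a construction of the process that separates the two. Condition on the past at time $t$. Start five stopwatches at zero, and let exactly one of them run at each later moment:
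\begin{center}
\begin{tabular}{c|ccccc}
stopwatch & 1 & 2 & 3 & 4 & 5\\ \hline
time & $[t,t+1)$ & $[t,t+1)$ & $[t+1,t+2)$ & $[t+1,t+2)$ & $[t+2,\infty)$\\
mode of group $g$ & 0 & 1 & 0 & 1 & either
\end{tabular}
\end{center}
For each bit in group $g$ and each stopwatch, sample an independent Poisson process of rate one. Let the bit ring when the running stopwatch passes a point of the corresponding process. By the lack of memory of the exponential distribution, this does not change the law of the walk. It is the usual random time change construction \cite[Chapter 6]{EK}.

Call a detector of group $g$ \emph{good} if its Poisson processes, restricted to $[0,1]$, look as follows. For each of stopwatches 1 and 4 there are exactly two points, both in $(0,1/2)$, the earlier for $p_2$ and the later for $p_1$. For stopwatches 2, 3 and 5 there are none. The $k$ detectors are good independently, each with the same absolute positive probability. So one of them is good, except with probability at most $e^{-ck}$.

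On $E(t,\theta)$, stopwatches 1 and 4 each run for a total time between $1/2$ and $1$. During $[t,t+1)$, a good detector therefore updates $p_2$ and then $p_1$ in mode $0$. This takes it to state $01$, whatever its state was. During $[t+1,t+2)$, it updates $p_2$ and then $p_1$ in mode $1$, which takes it through $00$ to $10$. It does not ring in $[t+2,t+3]$, so the alarm lasts throughout this interval. Since $\tau>t+3$, the event in (\ref{eqn:crash}) must occur at time $t+2$. Hence $\P(E(t,\theta))\leq e^{-ck}+e^{-cd/\lambda}$, and the lemma follows after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
At any moment, the only coordinate that can increase $Y$ is the first zero of $y$. Follow the clock of this coordinate, or that of $y_N$ if there is no zero. The rings so obtained form a Poisson process $\Pi$ of rate one, which contains all upward jumps of $Y$.

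Suppose that $Y_\tau=\ell+\Delta$, that $\tau\leq d^3$, and that no event $E(t,\theta)$ with $t\leq d^3$ occurs. We claim that for some integer $t^*\in[0,d^3]$,
\begin{equation}\label{eqn:burst}
\Pi\bigl([0,1]\cup[t^*,t^*+3]\bigr)\geq\Delta-q.
\end{equation}
If $\tau\leq3$, take $t^*=0$. Otherwise take $t^*=\lceil\tau\rceil-3\geq1$, so that $t^*+2<\tau\leq t^*+3$. For integers $0\leq t\leq t^*$, let $M_t$ be a median of $Y$ over the time interval $[t,t+1]$. If $t<t^*$ and a multiple $\theta$ of $q$ satisfied $M_t<\theta\leq M_{t+1}$, then $\theta$ would be a threshold and $E(t,\theta)$ would occur. So $\lfloor M_t/q\rfloor$ is nonincreasing, and $M_{t^*}<M_0+q$. Now $Y$ makes at least $M_0-\ell$ upward jumps in $[0,1]$, and at least $\ell+\Delta-M_{t^*}$ in $[t^*,\tau]$. Adding these proves (\ref{eqn:burst}).

For a fixed $t^*$, the event (\ref{eqn:burst}) has probability at most $4^{\Delta-q}/(\Delta-q)!$. By Lemmas \ref{lem:duration} and \ref{lem:detect},
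$$ \P(Y_\tau=\ell+\Delta)\leq e^{-cd^2}+(d^3+1)\left(2\lambda e^{-ck}+\frac{4^{\Delta-q}}{(\Delta-q)!}\right). $$
Since $\Delta\log d\leq d/\lambda^3=o(k)$, both $e^{-cd^2}$ and $e^{-ck}$ are at most $d^{-\Delta}$. Since $\Delta-q\geq d/(2\lambda^4)$ and $d^q\leq e^\Delta$,
$$ \frac{4^{\Delta-q}}{(\Delta-q)!}\leq\left(\frac{8e\lambda^4}{d}\right)^{\Delta-q}\leq\left(\frac{8e^2\lambda^4}{d}\right)^{\Delta}. $$
The polynomial factors are at most $2^\Delta$. So the total is at most $(\lambda^5/d)^\Delta$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
The upper bound is Lemma \ref{lem:upper}. For the lower bound, start at a vertex with $y=0$. Let $\ell_0<\ell_1<\cdots<\ell_J$ be the multiples of $\Delta$ in $[d/\lambda,N]$. Then
$$ (J-1)\Delta\geq N-d/\lambda-3\Delta\geq d-10d/\lambda. $$
Say that an \emph{attempt} begins when $Y$ reaches $\ell_1$, and lasts until $Y$ reaches $\ell_0$ or $\ell_J$. It succeeds in the second case. By Lemma \ref{lem:cubeuso}, the walk cannot reach the sink without a successful attempt.

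During an attempt, record the index $i$ each time $Y$ moves to a new level $\ell_i$. By Proposition \ref{prop:window} and the strong Markov property, the index goes up with conditional probability at most $\rho$, and down otherwise. With $R=(1-\rho)/\rho$, the process $R^i$ is therefore a supermartingale. So each attempt succeeds with conditional probability at most $R^{1-J}\leq(2\rho)^{J-1}$. Every attempt takes at least one step. Hence the expected number of steps is at least
$$ (2\rho)^{1-J}\geq\left(\frac{d}{2\lambda^5}\right)^{d-10d/\lambda}\geq\left(\frac{d}{2e^{10}\lambda^5}\right)^d\geq\left(\frac{d}{\log^6d}\right)^d. $$
\end{proof}

\section{Discussion}\label{sec:discuss}

We studied Random-Edge on unique sink orientations that may contain cycles. The elementary upper bound, which just waits for the walk to follow one shortest path, has the right exponent on cubes. On grids of fixed dimension $r\geq3$, it is off by a factor of at most $n^{1+o(1)}$. Dimension two, where every USO is acyclic \cite{GMR}, is thus the last in which the walk is always polylogarithmic.

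Three questions remain. The first is the exact exponent of $T(r,n)$, which lies in $[r-1,r]$. In our construction the guard is the one coordinate that contributes no factor of $n$, and we do not know whether such a loss is unavoidable. The second is the exponent for $P$-systems in $r$ variables, which lies in $[r-2,r]$. The third is whether ordinary $P$-matrix linear complementarity problems can need $d^{(1-o(1))d}$ random pivots, or whether the exponent $1/2$ of Morris is optimal in that class.

\end{document}
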